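# A short proof that cotangent disk bundles of surfaces have genus one Lefschetz fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozbagci described a genus one Lefschetz fibration on the cotangent disk bundle of a closed orientable surface, whose boundary open book supports the canonical contact structure. We prove his theorem directly, from one explicit Lagrangian cone in $\mathbb C^2$ and textbook handle theory. The same argument gives a genus one fibration with only three critical points, which is the minimum when the surface has positive genus.

## 1. Introduction

Let $\Sigma_g$ be the closed orientable surface of genus $g\ge 0$, and put $n=2g+2$. On the torus $\mathbb R^2/(n\mathbb Z\times 2\mathbb Z)$, the integer grid consists of two horizontal circles $a_1,a_2$ and $n$ vertical circles $b_1,\dots,b_n$. A regular neighbourhood $F_g$ of the grid is a torus with $4g+4$ holes. Resolve every crossing so that a traveller arriving along $a_i$ turns left. This produces two staircase curves $c_1,c_2$.

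We write $D(\gamma)$ for the product of the right-handed Dehn twists about the components of a multicurve $\gamma$. Maps are composed from right to left.

**Theorem A** (Ozbagci [Oz, Theorem 3.6 and Corollary 3.7]). *For every $g\ge0$ there is a Lefschetz fibration $DT^*\Sigma_g\to D^2$ with fibre $F_g$ and monodromy factorization*
$$D(a_1)D(a_2)\,D(b_1)\cdots D(b_{2g+2})\,D(c_1)D(c_2).$$
*The induced open book on $ST^*\Sigma_g$ supports the canonical contact structure $\xi_{can}$.*

### Previous proofs

Ozbagci deduces Theorem A from a theorem of Johns [Jo]. Starting from a Morse function on a surface, Johns builds a Lefschetz fibration by plumbing and Lagrangian surgery, and identifies its total space symplectically with the cotangent disk bundle. That identification carries the difficulty.

Ozbagci also obtains the fibration from Ishikawa's complexified Morse functions [Is], which extend A'Campo's work on divides. Dehornoy and Ozbagci [DO] show that all of Ishikawa's open books support $\xi_{can}$, by comparing them with the open books that Giroux and Massot obtain from convex Morse functions.

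There are now constructions in all dimensions. Lee [Le] starts from a handle decomposition and recovers Johns's fibrations in the case of surfaces. Giroux [Gi] extends Morse functions to Lefschetz fibrations on cotangent bundles. Breen, Roy and Wang [BRW] treat regular Lagrangians using coupled Weinstein handles.

### What is new

We use none of those results. The simplification is to treat the three families $a,b,c$ symmetrically, rather than as the minima, saddles and maxima of a function.

Let $\Gamma$ be a finite connected trivalent graph, possibly with multiple edges. Suppose its edges are coloured by $\mathbb Z/3$ so that all three colours meet at each vertex. The edges with colours in $\{0,1\}$, $\{1,2\}$ and $\{2,0\}$ form subgraphs $a$, $b$ and $c$, respectively. Each is a disjoint union of cycles. Define two surfaces:

- $F_\Gamma$ is the oriented thickening of $\Gamma$ in which the colours $0,1,2$ occur counterclockwise at every vertex.
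- $\Sigma_\Gamma$ is the closed surface obtained from $\Gamma$ by attaching a disk along each component of $a$, $b$ and $c$.

**Theorem B.** *There is a Lefschetz fibration $DT^*\Sigma_\Gamma\to D^2$ with fibre $F_\Gamma$ and monodromy factorization $D(a)D(b)D(c)$, whose induced open book supports $\xi_{can}$. More precisely, the total space of the fibration with these data has a Liouville structure, with contact boundary supported by the induced open book, that is deformation equivalent to $(DT^*\Sigma_\Gamma,\lambda_{can})$.*

Here *deformation equivalent* means that, after a diffeomorphism, the two forms are joined by a path of Liouville domain structures. By Gray stability, the second assertion implies the first.

Every vertex of $\Gamma$ looks the same, so the proof needs just one local computation, Lemma 1. There is no Morse function to complexify, no vanishing cycle to transport, and no handle to slide or cancel. The smooth and contact statements are proved together.

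Theorem A is the case of a square grid. A different grid gives the following.

**Theorem C.** *For every $g\geq 0$, $DT^*\Sigma_g$ has a genus one Lefschetz fibration with three critical points, whose fibre has $2g+1$ boundary components and whose open book supports $\xi_{can}$. For $g\ge1$, both numbers are minimal among genus one Lefschetz fibrations $DT^*\Sigma_g\to D^2$ with bounded fibres.*

For $g\ge1$, the genus one open books that come from admissible divides have at least $4g$ binding components [DO]. Van Horn-Morris [VHM] found one with three components for $g=1$, and Dehornoy [De] constructed related genus one Birkhoff sections for orbifolds. To my knowledge, the fibrations of Theorem C are new for $g\ge2$.

The plan of finding a Lagrangian surface in the total space and retracting onto it goes back to Johns. The passage from $\Sigma_\Gamma$ to $F_\Gamma$ is the "untwisting" familiar from dimer models, which Futaki and Ueda [FU] used to build Lefschetz fibrations.

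### Standard tools

We use Gray stability, the Lagrangian neighbourhood theorem, Legendrian isotopy extension [Ge, Theorem 2.6.2], and the following two facts about handles.

**(H1)** [We]. A Weinstein handle can be attached along any Legendrian sphere in the boundary of a Liouville domain. The Liouville field extends over the handle with one hyperbolic zero. Its stable manifold in the handle is the Lagrangian core disk, bounded by the given sphere. Every half-orbit that stays in the handle converges to this zero. In dimension four, the attaching framing is the contact framing minus one.

**(H2)** Let $\gamma_1,\dots,\gamma_m$ be multicurves on distinct pages of the trivial open book on $\partial(F\times D^2)$, in counterclockwise order. Attaching 2-handles along them with page framing minus one gives a Lefschetz fibration with fibre $F$ and monodromy factorization $D(\gamma_m)\cdots D(\gamma_1)$ [GS, §8.2]. If the curves are Legendrian for a contact structure supported by the trivial open book, then their page and contact framings agree. Legendrian surgery on them then gives a contact structure supported by the induced open book [Ga], [Et, Theorem 5.7].

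## 2. The cone

Give $\mathbb C^2$, with coordinates $(z,w)$, the standard Liouville form
$$\lambda_0=\tfrac12|z|^2\,d\arg z+\tfrac12|w|^2\,d\arg w .$$
Its Liouville field is radial. Put $\zeta=e^{2\pi i/3}$. For $k\in\mathbb Z/3$, define a ray, a line and an interval of angles by
$$R_k=\zeta^k\,\mathbb R_{\ge0},\qquad \ell_k=\{w:\bar w\in i\zeta^k\mathbb R\},\qquad I_k=\left(\tfrac{2\pi k}{3},\tfrac{2\pi (k+1)}{3}\right).$$
A *Lagrangian cone* will mean the cone over a Legendrian knot in $S^3$.

**Lemma 1.** *There are a Lagrangian cone $C\subset\mathbb C^2$ and a number $\varepsilon>0$ with the following properties.*

1. *$C$ is isotopic, through Lagrangian cones, to a plane.*
2. *In the region $|w|\le\varepsilon|z|$, the cone $C$ coincides with $\bigcup_k R_k\times\ell_k$.*
3. *$C\cap\{|w|=\varepsilon\}$ consists of three arcs $\kappa_k$, and $\arg\bar w\in I_k$ on $\kappa_k$. The coordinate $z$ embeds $\kappa_k$ in $\mathbb C$ as an arc that comes in along $R_k$ and goes out along $R_{k+1}$.*

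*Proof.* On $[0,\pi/3]$, take the concave function
$$\tfrac12\min\{\sin2\theta,\ \sin(2\pi/3-2\theta)\}$$
and round off its corner at $\pi/6$ symmetrically. We obtain a smooth function $f$ with $f''<0$ and $0<f\le\frac12$ on $(0,\pi/3)$. Its derivative decreases from $1$ to $-1$ and vanishes at $\pi/6$. Extend $f$ to a smooth odd function of period $2\pi/3$. Then $f=\frac12\sin2\theta$ near $0$.

Parametrize $C$ by $q=re^{i\theta}\in\mathbb C$, setting
$$z=q\,(1+f'-2if),\qquad \bar w=q\,(1-f'+2if). \tag{$*$}$$

(1) Introduce real linear coordinates $q=q_1+iq_2$ and $p=p_1+ip_2$ on $\mathbb C^2$ by $z=q+ip$ and $\bar w=q-ip$. Then
$$d\lambda_0=2(dq_1\wedge dp_1+dq_2\wedge dp_2),$$
and $(*)$ is the graph $p=-\nabla(r^2f)$. The graphs $p=-t\nabla(r^2f)$, for $0\le t\le1$, are Lagrangian cones joining the plane $p=0$ to $C$.

(2) Formula $(*)$ is invariant under multiplying $q,z,\bar w$ by $\zeta$, and under conjugating all three. On $[0,\pi/3]$ we have $f'=1$ only at $0$. So, away from the origin, $w$ vanishes exactly when $\theta\in\frac{2\pi}3\mathbb Z$. Near $\theta=0$ we have $f'-2if=e^{-2i\theta}$, and hence
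$$z=2\operatorname{Re}q,\qquad \bar w=2i\operatorname{Im}q .$$
By symmetry and homogeneity, (2) holds for small $\varepsilon$.

(3) Let $\kappa_k$ be the part of $C\cap\{|w|=\varepsilon\}$ where $\theta\in I_k$. It is an arc parametrized by $\theta$, and its ends are as claimed by the last formula. It suffices to treat $\kappa_0$. Its two halves are exchanged by reflecting $q,z,\bar w$ in the line $e^{i\pi/3}\mathbb R$.

For $0<\theta\le\pi/3$, the argument of $1-f'+2if$ lies in $[0,\pi/2)$. If $\theta\ge\pi/6$, it is at most $\pi/4$, because $1-f'\ge1\ge2f$. In both cases $0<\arg\bar w<2\pi/3$. By reflection, this holds on all of $\kappa_0$.

Next put $A=1+f'^2+4f^2$. On $(0,\pi/3)$ we have
$$\frac{|z|^2}{|w|^2}=\frac{1+2f'/A}{1-2f'/A},\qquad A^2\,(f'/A)'=f''\,(1-f'^2+4f^2)-8ff'^2<0 .$$
Thus $|z|$ strictly decreases along the first half of $\kappa_0$, reaching $0$ at $\theta=\pi/3$. Before that, $\theta-\pi/2<\arg z<\theta$, so $z$ stays strictly on one side of the line $e^{i\pi/3}\mathbb R$. The second half is the mirror image of the first. Hence $z$ is injective on $\kappa_0$.

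Finally, $\lambda_0$ vanishes on $C$ and is positive on the circles $\{z\}\times\{|w|=\varepsilon\}$. So $\kappa_0$ is never tangent to these circles, and $z$ is an immersion on $\kappa_0$. $\square$

## 3. Recognizing a cotangent bundle

Call a Liouville domain $(X,\lambda)$ *tame* if its Liouville field $Z$ has finitely many zeros, all hyperbolic, and every half-orbit either reaches $\partial X$ or converges to a zero. Its *skeleton* is the union of the stable manifolds of the zeros. The next lemma is folklore; compare [EGL, §2].

**Lemma 2.** *If the skeleton of a tame Liouville domain $X$ is a smooth closed Lagrangian submanifold $S$, then $X$ is deformation equivalent to $DT^*S$.*

*Proof.* Identify a neighbourhood of $S$ symplectically with a neighbourhood of the zero section in $T^*S$. The flow of $Z$ preserves $S$, so it induces a linear flow $v\mapsto v_t$ on the normal bundle $T^*S$. Fix a bundle metric.

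Every forward orbit in $S$ converges to a zero. The normal eigenvalues there have positive real part, because $S$ contains the stable manifold. Hence $|v_t|\to\infty$ for every $v\ne0$. By compactness, every $v\neq0$ doubles in length within a uniformly bounded time. Iterating, we find $T$ such that $|v_T|>|v|$ for all $v\neq0$.

The positive definite fibrewise quadratic form
$$\rho(v)=\int_0^T|v_t|^2\,dt$$
has derivative $|v_T|^2-|v|^2$ along the linear flow. Therefore $Z\rho=|v_T|^2-|v|^2+O(|v|^3)$, and $Z$ points out of a small disk bundle $U=\{\rho\le\delta\}$. So does the Liouville field of $\lambda_{can}$. Thus $(1-s)\lambda+s\lambda_{can}$ is a path of Liouville domain structures on $U$.

Every orbit outside $S$ comes from a zero, crosses $\partial U$ exactly once, and reaches $\partial X$. So $X$ is $U$ together with a collar swept out by $Z$. Shrinking this collar completes the deformation. $\square$

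## 4. Proof of Theorem B

**Step 1: the product.** For each vertex of $\Gamma$, take a disk $\{|z|\le2\}$ with the form $\frac12|z|^2d\arg z$. For each edge of colour $k$, attach a two-dimensional Weinstein 1-handle at the points $2\zeta^k$ of the two corresponding disks. This makes $F=F_\Gamma$ a tame Liouville domain $(F,\lambda_F)$ with skeleton $\Gamma$. The edge of colour $k$ leaves each vertex along $R_k$.

Let $\Delta=\{|w|\le\varepsilon\}$, and give $F\times\Delta$ the form $\lambda=\lambda_F+\frac12|w|^2d\arg w$. Round the corners by passing to $\{|w|^2\le\varepsilon^2\sigma\}$. Here $\sigma:F\to[0,1]$ equals $1$ outside a thin collar of $\partial F$, decreases along the Liouville flow in that collar, and vanishes transversally on $\partial F$.

The trivial open book supports the contact structure on the boundary. Indeed, its pages $\{\arg w=\text{const}\}$ are graphs over $F$ on which $d\lambda=d\lambda_F$, and $\lambda$ is positive on the binding $\partial F\times0$.

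**Step 2: a Lagrangian surface.** Define $L\subset F\times\Delta$ as follows:

- over each vertex disk, $L$ is the cone $C$;
- over the 1-handle of an edge $e$ of colour $k$, $L$ is the band $e\times(\ell_k\cap\Delta)$.

By Lemma 1(2), the two descriptions agree where $1\le|z|\le2$. Thus $L$ is a compact surface, smooth and Lagrangian away from the vertices. It is tangent to the Liouville field, it meets $\{w=0\}$ in $\Gamma\times0$, and it avoids the rounded region.

By Lemma 1(3), the boundary of $L$ is a Legendrian link
$$\Lambda=\Lambda_0\sqcup\Lambda_1\sqcup\Lambda_2\subset F\times\partial\Delta,\qquad \arg\bar w\in I_k\ \text{ on }\Lambda_k .$$
The part $\Lambda_k$ has one strand over each edge of colour $k$ or $k+1$. At each vertex, these strands are joined by $\kappa_k$. So the projection to $F$ embeds $\Lambda_0,\Lambda_1,\Lambda_2$ as multicurves isotopic to $a,b,c$, respectively.

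The surface $L$ itself is a thickening of $\Gamma$, with one disk for each vertex and one band for each edge. Its boundary circles follow the components of $a,b,c$. Capping them with disks therefore gives $\Sigma_\Gamma$.

Let $(X,\lambda)$ be the result of attaching Weinstein 2-handles to $F\times\Delta$ along $\Lambda$. We identify $X$ in two ways.

**Step 3: $X$ is the required Lefschetz fibration.** Each $\Lambda_k$ is a graph over an embedded multicurve in $F$, with values in the arc $\{\arg\bar w\in I_k\}$ of $\partial\Delta$. These three arcs are disjoint. We can therefore slide the pages along the circles $\{x\}\times\partial\Delta$, away from the rounded region, until each $\Lambda_k$ lies on a single page. Extend this isotopy inwards to adjust the product structure on $F\times\Delta$.

The circles $\{x\}\times\partial\Delta$ are Reeb orbits, and the pages remain transverse to them. So the open book still supports the contact structure. In the order of increasing $\arg w$, the three pages carry $c$, $b$ and $a$.

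By (H1) and (H2), $X$ has a Lefschetz fibration with fibre $F$ and monodromy factorization $D(a)D(b)D(c)$. Its open book supports $\ker\lambda|_{\partial X}$.

**Step 4: $X$ is the cotangent bundle.** On $F\times\Delta$, the Liouville flow is the product of the flow on $F$ and the expansion $w\mapsto e^{t/2}w$. Together with (H1), this shows that $X$ is tame. Its skeleton consists of $\Gamma\times0$, the backward orbits of $\Lambda$, and the cores of the 2-handles. The first two pieces make up $L$. So the skeleton is
$$S=L\cup(\text{core disks}).$$
It is homeomorphic to $\Sigma_\Gamma$ by Step 2. It is smooth along $\Lambda$, where it is swept out by the flow. Thus $S$ is a smooth Lagrangian except at the vertices, where it is the cone $C$.

It remains to flatten these cones. By Lemma 1(1) and Legendrian isotopy extension, a contact isotopy of $S^3$ takes the link of $C$ to the link of a plane. It lifts to a Hamiltonian isotopy $\varphi_t$ of the symplectization $\mathbb C^2\setminus0$, which preserves $\lambda_0$ and commutes with dilations. Cut off its Hamiltonian outside a small ball. The resulting time-one map is the identity outside that ball and equals $\varphi_1$ near $0$.

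Apply this map at every vertex. We obtain a homeomorphism $\Psi$ of $X$ that fixes the vertices and is a symplectomorphism elsewhere. The form $\lambda'=\Psi_*\lambda$ equals $\lambda$ near the vertices and near $\partial X$. Hence it extends smoothly over the vertices, it satisfies $d\lambda'=d\lambda$, and the segment from $\lambda$ to $\lambda'$ consists of Liouville domain structures.

Since $\Psi$ conjugates the two Liouville flows, $(X,\lambda')$ is tame with skeleton $\Psi(S)$. This skeleton is a plane near each vertex. So it is a smooth closed Lagrangian surface, homeomorphic and hence diffeomorphic to $\Sigma_\Gamma$. By Lemma 2, $X$ is deformation equivalent to $DT^*\Sigma_\Gamma$. $\square$

## 5. Square grids

Let $H\subset\mathbb Z^2$ be a subgroup of finite index $N$, and consider the integer grid on the torus $\mathbb R^2/H$. Split each of its $N$ crossings into two trivalent vertices joined by a short edge. The northwest vertex carries the north and west half-edges, and the southeast vertex carries the other two. Give the horizontal edges colour $0$, the short edges colour $1$, and the vertical edges colour $2$. Call the result $\Gamma$.

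The colours $0,1,2$ occur counterclockwise at every vertex. So $F_\Gamma$ is a neighbourhood of the grid, a torus with $N$ holes. Up to isotopy, $a$ consists of the horizontal circles and $b$ of the vertical circles. The multicurve $c$ consists of the staircases obtained by turning left from $a$ onto $b$. The components of $a,b,c$ correspond to the orbits of translation by $(1,0)$, $(0,1)$, $(1,1)$ on $\mathbb Z^2/H$.

Every edge joins a northwest vertex to a southeast vertex. Orient each $\{k,k+1\}$-coloured cycle so that its edges of colour $k$ start at northwest vertices. Each edge is then traversed in opposite directions by the two cycles containing it, so $\Sigma_\Gamma$ is orientable. If $a,b,c$ have $m$ components in total, then
$$\chi(\Sigma_\Gamma)=2N-3N+m=m-N .$$

**Proof of Theorem A.** Take $H=n\mathbb Z\times2\mathbb Z$ with $n=2g+2$. Then $F_\Gamma=F_g$ and $N=2n$. The multicurves $a,b,c$ have $2,n,2$ components, and these are the curves in the statement. We get $\chi(\Sigma_\Gamma)=4-n=2-2g$, so $\Sigma_\Gamma\cong\Sigma_g$. Apply Theorem B. $\square$

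**Proof of Theorem C.** Take $H=\{(x,y):x+y\equiv0 \bmod 2g+1\}$. The three translations become $1,1,2$ in $\mathbb Z/(2g+1)$, and each of these is a generator. So $m=3$, $N=2g+1$ and $\chi(\Sigma_\Gamma)=2-2g$. Theorem B gives the fibration.

For minimality, let $g\ge1$. Consider any genus one Lefschetz fibration on $DT^*\Sigma_g$ with $m$ critical points, whose fibre has $N\geq 1$ boundary components. Euler characteristics give $N=m+2g-2$, so it suffices to show that $m\ge3$. We may assume that the critical values are distinct.

The class of the zero section is represented by a combination $\sum n_jT_j$ of thimbles, closed up by a 2-chain in a regular fibre. The $n_j$ are not all zero, since the fibre has $H_2=0$. If $m\le2$, we can push the base point and the vanishing paths off themselves, so that the old and new paths meet only at the critical values. At a critical point the old and new thimbles are modelled on $\mathbb R^2$ and $e^{i\alpha}\mathbb R^2$, which meet with sign $-1$. The class would then have square $-\sum n_j^2<0$. But the zero section has square $2g-2\ge0$. $\square$
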